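# Matrix Quantum Mechanics and Minimal Surfaces: A Ryu–Takayanagi Formula for Edge Modes

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the exact edge mode entanglement spectrum of a Gaussian wave packet in matrix quantum mechanics (MQM), for any matrix sub-block and with no UV cutoff. On the fuzzy sphere we prove that the spherical cap is the least entangled of all sub-blocks of its size. This holds at finite $N$, for every Rényi index, and without coarse-graining $U(N)$. We then replace the fixed-volume minimization of earlier work by an anchored one. For a disc-shaped region on a spherical membrane of any shape, the entropy minimized over volume preserving diffeomorphisms is $\mathcal A/4G_{\rm eff}$ at large $N$. Here $\mathcal A$ is the least area of a disc in target space spanning the boundary of the region. Lastly, we show that this formula survives without coarse-graining if and only if the disc is a holomorphic curve.

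## Notational conventions

**Traces and norms.** Color space is $\mathbb C^N$, with kets $|a)$ and trace $\mathrm{Tr}$. The quantum Hilbert space has kets $|\cdot\rangle$ and trace $\mathrm{tr}$. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

**Subsystems.** A *frame* is a projector $\Theta$ of rank $M$ on color space, with $0<M<N$, and $\bar\Theta=1-\Theta$. The *volume* of a region $\Sigma\subset S^2$ is its two-dimensional measure. We keep the word *area* for surfaces in target space.

**Entropies.** $S^{(n)}$ is the Rényi entropy and $S=S^{(1)}$. We write $\rho\prec\rho'$ if, for every $k$, the $k$ largest eigenvalues of $\rho$ sum to no more than those of $\rho'$. This order is preserved by direct sums and tensor products. It implies $S^{(n)}(\rho)\ge S^{(n)}(\rho')$ for $0<n\le\infty$.

**Young diagrams.** We set $(m)_k=m(m+1)\cdots(m+k-1)$. For a diagram $\mu$ with boxes in rows $r$ and columns $c$, we set $(m)_\mu=\prod_{(r,c)\in\mu}(m+c-r)$.

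## 1 Introduction

Black hole thermodynamics ties entropy to area [3], and the planar expansion ties large matrices to strings [4]. The Ryu–Takayanagi formula [5] sharpens the first relation. One specifies only the boundary of a surface, and the entropy selects the surface of least area. Susskind and Uglum suggested that such entropies count open strings ending on the surface [6]. It is natural to ask whether both the counting and the minimization can be seen directly in a theory of matrices.

### 1.1 MQM and minimal areas

Regions of an emergent space correspond to matrix sub-blocks [7]. The $U(M)$ Gauss law entangles a sub-block with its complement through edge modes, which on the fuzzy sphere give a boundary law [8, 9]. Fliss, Frenkel, Hartnoll and Soni [2] then averaged over frames. Their result, which is the endpoint of the review [1], is

$$S\;\propto\;\min_{|\Sigma|\ \rm fixed}|\partial\Sigma|\,\log\frac{|\Sigma|}{|\partial\Sigma|}\,.\tag{1.1}$$

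Three things separate (1.1) from a Ryu–Takayanagi formula.

- The cap is shown to be a local minimum, partly numerically. Distant frames are controlled only on average.
- The derivation uses a UV cutoff, a linearized Gauss charge, and a coarse-graining of $U(N)$ to $U(N/p)\otimes1_p$.
- The minimization fixes a volume and has no anchor. The review lists a true Ryu–Takayanagi formula among the open problems.

More recent work points to non-singlets as the source of an area term in the $c=1$ model [10], and identifies open string edge modes in the 't Hooft expansion [11]. To our knowledge, neither a global nor an anchored minimization has been obtained.

### 1.2 Minimal surfaces in target space

We work with $D$ Hermitian matrices in the state

$$\Psi[X]\propto\exp\Big(-\frac1{2\ell^2}\sum_i\mathrm{Tr}\,(X^i-X^i_{\rm cl})^2\Big).\tag{1.2}$$

With $\ell^2=N$, this is the general semiclassical state of §6.2 of [1]. Each frame defines a reduced state $\rho_\Theta$, constructed in §2.1. We prove three results.

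**Result 1 (global minimum).** *Let $X^i_{\rm cl}=\nu J^i$ be the irreducible fuzzy sphere, and let $\Theta_0$ project onto the $M$ highest eigenvalues of $J^3$. For all $N,M$, all $\nu,\ell>0$ and every frame,*

$$\rho_\Theta\prec\rho_{\Theta_0}.\tag{1.3}$$

*The von Neumann entropies are equal only if $\Theta$ is an $SU(2)$ rotation of $\Theta_0$.*

For the other two results, $X_{\rm cl}$ quantizes an arbitrary smooth embedding $Rx:S^2\to\mathbb R^D$. The region $\Sigma$ is a smoothly bounded disc of volume $4\pi u$, with $0<u<1$. We take the limit

$$\frac MN\to u,\qquad 1\ll\kappa:=\frac{R^2}{\ell^2}\ll N,\qquad\text{and set}\qquad L:=\log\frac N\kappa,\qquad\frac1{4G_{\rm eff}}:=\frac L{2\pi\ell^2}.\tag{1.4}$$

Let $\mathcal A$ be the least area of a disc in $\mathbb R^D$ spanning the curve $Rx(\partial\Sigma)$.

**Result 2 (anchored formula).** *Among the frames generated by smooth volume preserving diffeomorphisms that carry a cap onto $\Sigma$,*

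$$\inf_{\rm frames}\ \lim_{N\to\infty}4G_{\rm eff}\,S(\rho_\Theta)/\mathcal A=1.\tag{1.5}$$

*The frame average selects the same minimum, in the sense of §4.4.*

**Result 3 (necessity of coarse-graining).** *Formula (1.5) holds over all sequences of frames representing $\Sigma$ if and only if the minimal disc is a holomorphic curve, for a constant orthogonal complex structure on an affine subspace of $\mathbb R^D$.*

The state (1.2) is not the cutoff normal-mode state used for (1.1), and our factorization map differs in two ways stated in §2.1. We therefore do not reprove the perimeter law. The area in our formula is that of a surface stretching through target space, as in [5].

The framework of edge modes and frame averages is due to [2, 8], and the quadratic form (2.3) appears in [2, 9]. Reading geometry from the center of a wave packet follows [12]. The entropy of a group-averaged state is a standard measure of asymmetry [13]. The projector in §3.1 is the one used for the Bott index of almost commuting matrices [14]. The limit in §4.2 is of strong Szegő type, as in the fluctuations of a Fermi sea [15]. Caps are also known to be extremal for a different majorization problem, concerning Husimi functions and Toeplitz operators [16].

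## 2 Edge modes of a matrix wave packet

### 2.1 The factorization map

The operators $\hat a^i_{ab}=(\hat X^i_{ab}/\ell+\mathsf i\ell\,\hat\Pi^i_{ab})/\sqrt2$ are $DN^2$ independent oscillators. The state (1.2) is their coherent state $|z\rangle$, with $z^i=X^i_{\rm cl}/\sqrt2\ell$. In a basis adapted to $\Theta$ we write

$$z^i=\begin{pmatrix}A^i&B^i\\B^{i\dagger}&\bar A^i\end{pmatrix}.$$

Following [1, 2], we introduce orthonormal reference states $|U\rangle$ for $U(M)$ and $|\bar U\rangle$ for $U(N-M)$. We then average with the normalized Haar measures:

$$|\tilde\psi_\Theta\rangle=\int dU\,d\bar U\;|U\rangle|\bar U\rangle\,\big|(U\oplus\bar U)\,z\,(U\oplus\bar U)^\dagger\big\rangle.\tag{2.1}$$

This state is normalized and obeys the $U(M)\times U(N-M)$ Gauss law exactly. We assign to $\Sigma$ the register $|U\rangle$ and the oscillators whose first color index lies in the range of $\Theta$. The reduced state on these is $\rho_\Theta$.

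There are two differences from [2].

- Our reference frame is an independent edge mode register. There it is the angular part of one of the matrices.
- We divide the strings crossing the cut by orientation, which treats the two sides symmetrically. In §2.4 we show that giving them all to the complement leaves the leading entropy unchanged.

The result will depend only on the matrices

$$\alpha=\sum_iB^iB^{i\dagger},\qquad\bar\alpha=\sum_iB^{i\dagger}B^i.\tag{2.2}$$

Their common trace is the mean number of crossing strings of each orientation:

$$s=\frac1{2\ell^2}\sum_i\|\Theta X^i_{\rm cl}\bar\Theta\|_2^2=\frac1{4\ell^2}\sum_i\mathrm{Tr}\big(\Theta[X^i_{\rm cl},[X^i_{\rm cl},\Theta]]\big).\tag{2.3}$$

### 2.2 The exact spectrum

A unitary acting within $\Sigma$, controlled by $|U\rangle$, removes $U$ from the oscillators of $\Sigma$. The same can be done with $\bar U$ on the complement. This turns (2.1) into

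$$|A\rangle|\bar A\rangle\otimes\int dU\,|U\rangle_\Sigma|B^\dagger U^\dagger\rangle_{\bar\Sigma}\otimes\int d\bar U\,|B\bar U^\dagger\rangle_\Sigma|\bar U\rangle_{\bar\Sigma}.$$

Taking coherent state overlaps, we find that the non-zero spectrum of $\rho_\Theta$ is that of $\rho_M(\alpha)\otimes\rho_{N-M}(\bar\alpha)$. Here $\rho_m(\alpha)$ acts on $L^2(U(m))$ with kernel

$$\rho_m(\alpha)(U,U')=\exp\big(\mathrm{Tr}(U^\dagger U'\alpha)-s\big).\tag{2.4}$$

Let $\pi_\mu$ be the polynomial irreducible representation with diagram $\mu$, and let $d_\mu$ be its dimension. The Frobenius and hook-content formulas [17] give

$$e^{\mathrm{Tr}Y}=\sum_\mu\frac{d_\mu}{(m)_\mu}\,\mathrm{Tr}\,\pi_\mu(Y),$$

summed over diagrams with at most $m$ rows. Since (2.4) is a convolution kernel, the Peter–Weyl theorem diagonalizes it:

$$\rho_m(\alpha)\simeq\bigoplus_\mu\frac{e^{-s}}{(m)_\mu}\,\pi_\mu(\alpha)\otimes1_{d_\mu}.\tag{2.5}$$

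The diagrams with $k$ boxes carry the Poisson weight $e^{-s}s^k/k!$.

Let $\alpha_1\ge\alpha_2\ge\dots$ be the eigenvalues of $\alpha$. Those of $\pi_\mu(\alpha)$ are $\prod_r\alpha_r^{\omega_r}$, with $\omega$ running over the weights of $\pi_\mu$. Applying $\alpha_r\partial_{\alpha_r}$ to the character expansion gives $\langle\omega_r\rangle=\alpha_r$, and so

$$S(\rho_m(\alpha))=\mathrm{Tr}\Big(\alpha\log\frac e\alpha\Big)+\big\langle\log(m)_\mu\big\rangle\ \le\ \mathrm{Tr}\Big(\alpha\log\frac{em}\alpha\Big)+\frac{s^2}{2m}.\tag{2.6}$$

The inequality uses $(m)_\mu\le(m)_k\le m^ke^{k(k-1)/2m}$ and $\langle k(k-1)\rangle=s^2$.

When $\alpha$ has rank one we call the state $\rho_m[s]$. Only single rows contribute, and

$$\rho_m[s]\ \text{ has eigenvalue }\ \frac{e^{-s}s^k}{(m)_k}\ \text{ with multiplicity }\ \frac{(m)_k}{k!},\qquad k\ge0.\tag{2.7}$$

Its entropy increases strictly with $s$. Indeed, by (2.6) and Jensen's inequality,

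$$\partial_sS(\rho_m[s])=\langle\log(m+k)\rangle-\log s\ \ge\ -\log\Big\langle\frac s{k+1}\Big\rangle=-\log(1-e^{-s})>0.\tag{2.8}$$

Using $(m)_k\ge m^k$ in (2.7) also gives, for $n>1$,

$$S^{(n)}(\rho_m[s])\ \ge\ s+s\,\frac{1-(s/m)^{n-1}}{n-1}.\tag{2.9}$$

At $n=1$ the same bound reads $S\ge s\log(em/s)$.

### 2.3 Single rows are the least entangled

We now show that for any $\alpha$ of trace $s$ and any $0<s_0\le s$,

$$\rho_m(\alpha)\prec\rho_m[s]\prec\rho_m[s_0].\tag{2.10}$$

**Reducing the rank.** Put $p_r=\alpha_r/s$ and fix a diagram $\mu$ with $k$ boxes. The largest eigenvalue of $\pi_\mu(\alpha)$ is the highest-weight one, $s^k\prod_rp_r^{\mu_r}$. We claim that

$$\frac{\prod_rp_r^{\mu_r}}{(m)_\mu}\le\frac1{(m)_k}.\tag{2.11}$$

We may assume that $p_r>0$ on every row of $\mu$. Label the box $(r,c)$ by $(m+c-r)/p_r$. For an integer $t\ge0$, we count the boxes with label below $m+t$.

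A row that contributes at all contributes strictly fewer than $p_r(m+t)-(m-r)$ boxes. Let $r_0$ be the first contributing row. Since the $p_r$ decrease, $\sum_{r\ge r_0}p_r\le(m-r_0+1)/m$. The total count is therefore strictly less than

$$t+m\sum_{r\ge r_0}p_r-(m-r_0)\ \le\ t+1.$$

So at most $t$ labels lie below $m+t$, and the $(t+1)$-th smallest label is at least $m+t$. Multiplying over $t=0,\dots,k-1$ proves (2.11).

Thus every eigenvalue in the $k$-box sector of $\rho_m(\alpha)$ is at most the flat eigenvalue (2.7). The two sectors have the same total weight. This proves the first relation in (2.10), sector by sector.

**Reducing the trace.** The kernel of $\rho_m[s]$ is the pointwise product of those of $\rho_m[s_0]$ and $\rho_m[s-s_0]$. The latter is an overlap of unit vectors, so it equals $\sum_jg_j(U)\overline{g_j(U')}$ with $\sum_j|g_j|^2=1$. Viewing the $g_j$ as multiplication operators,

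$$\rho_m[s]=\sum_jg_j\,\rho_m[s_0]\,g_j^\dagger.$$

If $P$ is a projector of rank $k$, then $P'=\sum_jg_j^\dagger Pg_j$ obeys $0\le P'\le1$ and $\mathrm{tr}P'=k$. Hence $\mathrm{tr}(P\rho_m[s])=\mathrm{tr}(P'\rho_m[s_0])$ is at most the sum of the $k$ largest eigenvalues of $\rho_m[s_0]$. This proves the second relation.

### 2.4 The other assignment of strings

Suppose that both off-diagonal blocks belong to the complement, as in [2]. The entanglement entropy $S'$ is then the entropy of the Haar mixture of the states $|UB\rangle|B^\dagger U^\dagger\rangle$. Subadditivity bounds it above by $2S(\rho_M(\alpha))$.

For a lower bound, measure the number of quanta in each block. This cannot raise the average entropy [18]. If $q$ quanta are found in total, the resulting state has purity

$$\int dU\,|\mathrm{Tr}(U\alpha)/s|^{2q}\ \le\ \int dU\,|U_{11}|^{2q}=\frac{q!}{(M)_q},$$

by convexity in $\alpha$. The number $q$ is Poisson with mean $2s$, so $\langle\log q!\rangle\le\langle q\log q\rangle\le2s\log(2s+1)$. Altogether,

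$$2s\log\frac M{2s+1}\ \le\ S'\ \le\ 2S(\rho_M(\alpha)).\tag{2.12}$$

These bounds agree to leading order with those used in §§4–5. Formula (1.5) and Result 3 therefore hold for $S'$ as well.

## 3 Minimal areas at fixed volume

By (2.10), Result 1 reduces to finding the frame that cuts the fewest strings.

### 3.1 An isoperimetric inequality on the non-commutative sphere

We will show that every frame satisfies

$$\sum_{i=1}^3\|\Theta J^i\bar\Theta\|_2^2\ \ge\ \tfrac12M(N-M),\tag{3.1}$$

with equality only for caps.

**The bound.** Write $N=2j+1$. On $\mathbb C^2\otimes\mathbb C^N$, the matrix $\sum_i\sigma^i\otimes J^i$ has eigenvalues $j$ and $-j-1$. Hence

$$E=\frac1N\Big(\sum_i\sigma^i\otimes J^i+j+1\Big)$$

is a projector. Let $Y$ be its compression to the $2M$-dimensional range of $1\otimes\Theta$. The eigenvalues $y_k$ of $Y$ lie in $[0,1]$. Since the Pauli matrices are traceless,

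$$\sum_ky_k=M+\frac MN.\tag{3.2}$$

Let $b=\sum_i\sigma^i\otimes\Theta J^i\bar\Theta$. The identity $E^2=E$ gives $Y-Y^2=bb^\dagger/N^2$, and so

$$\sum_ky_k(1-y_k)=\frac2{N^2}\sum_i\|\Theta J^i\bar\Theta\|_2^2.\tag{3.3}$$

The left side is strictly concave on the slice (3.2) of the unit cube, so it is minimized only at vertices of the slice. The sum (3.2) is not an integer. At every vertex, therefore, one $y_k$ equals $M/N$ and the rest are $0$ or $1$. The minimum is $M(N-M)/N^2$, which proves (3.1).

**The case of equality.** At equality $b$ has rank one, say $b=|\xi)(\eta|$. Expand $\xi$ and $\eta$ in a spinor basis. The partial trace of $b$ over $\mathbb C^2$ vanishes, so

$$|\xi_1)(\eta_1|+|\xi_2)(\eta_2|=0.$$

Since $\eta\ne0$, the vectors $\xi_1$ and $\xi_2$ are linearly dependent. After an $SU(2)$ rotation we may take $\xi_2=0$, and then $\eta_1=0$.

Only the upper right spinor entry of $b$ survives, which means that $\Theta J^3\bar\Theta=\Theta J^+\bar\Theta=0$. The range of $\bar\Theta$ is then invariant under $J^3$ and $J^+$, so it is spanned by the highest $N-M$ weights. Hence $\Theta$ is a cap.

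Conversely, for $\Theta_0$ the only off-diagonal entry is a matrix element of $J^+$ of size $\sqrt{M(N-M)}$. Thus (3.1) is saturated, and $\alpha$ and $\bar\alpha$ have rank one.

**Proof of Result 1.** Every frame has

$$s\ \ge\ s_{\rm cap}=\frac{\mathcal A_{\rm cap}}{4\pi\ell^2},\qquad\mathcal A_{\rm cap}:=\pi\nu^2M(N-M).\tag{3.4}$$

Applying (2.10) to both factors of $\rho_\Theta$ gives (1.3). By (2.8), equal entropies force $s=s_{\rm cap}$, and hence a cap. This completes the proof.

Note that $\mathcal A_{\rm cap}$ is the area of the flat disc closing off the cap on a sphere of radius $\nu N/2$.

The inequality also bears on the calculation in [1, 2]. For an isotropic momentum covariance, the saddle-point equation there is the stationarity condition for (2.3). We have shown that the cap is the global minimum of that functional. Moreover, (3.1) gives $\mathrm{Tr}f(\alpha)\ge f(s_{\rm cap})$ for every increasing concave $f$ with $f(0)=0$. This includes $f=\sqrt{\cdot}$, which on caps is proportional to the perimeter.

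### 3.2 The frame average integral

For a probability measure $\varpi$ on frames and $n>1$, define

$$\bar S^{(n)}=\frac1{1-n}\log\int d\varpi(\Theta)\;\mathrm{tr}\rho_\Theta^n.\tag{3.5}$$

In [1, 2] this form is reached by assuming that different frames are perfectly distinguishable. We take it as the definition of the frame average.

Result 1 gives $\bar S^{(n)}\ge S^{(n)}(\rho_{\Theta_0})$ for every $\varpi$. Now let $\varpi$ be induced by the Haar measure on all of $U(N)$. The largest eigenvalue of $\rho_\Theta$ is continuous in $\Theta$, and every neighborhood of $\Theta_0$ has positive measure. It follows that $\bar S^{(n)}\to-\log\|\rho_{\Theta_0}\|$ as $n\to\infty$.

If $s_{\rm cap}\le\min(M,N-M)$, the largest eigenvalue in (2.7) is at $k=0$, and

$$\bar S^{(\infty)}=\frac{\mathcal A_{\rm cap}}{2\pi\ell^2}.\tag{3.6}$$

This is an exact minimal area formula at finite $N$, with no cutoff and no coarse-graining.

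## 4 Minimal surfaces from MQM entanglement

We now fix the region itself. Many frames represent the same region, and in the continuum they differ by a reparametrization of its boundary. We will find that the entropy is the Dirichlet energy of that parametrization. Minimizing this energy is precisely how Douglas solved the Plateau problem.

### 4.1 Membranes and smooth frames

Let $|\hat n)$ be the spin coherent states, and let $\{\hat n^1,\hat n^2\}=\hat n^3$ define the Poisson bracket. We use the Berezin–Toeplitz map

$$T(f)=\frac N{4\pi}\int d\Omega\,f(\hat n)\,|\hat n)(\hat n|,\qquad X^i_{\rm cl}=R\,T(x^i).$$

The round sphere is $x=\hat n$, with $R=\nu(N+1)/2$. We need one standard estimate [19]: with $C$ independent of $N$,

$$\Big\|[T(f),T(g)]-\frac{2\mathsf i}N\,T(\{f,g\})\Big\|\le\frac C{N^2}\,\|f\|_{C^3}\|g\|_{C^3}.\tag{4.1}$$

A sequence of frames *represents* $\Sigma$ if, for every smooth $f$,

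$$\frac1N\mathrm{Tr}\big(\Theta\,T(f)\big)\to\frac1{4\pi}\int_\Sigma d\Omega\,f.\tag{4.2}$$

In particular, $\Theta_0$ represents the polar cap $\Sigma_0$ of volume $4\pi u$.

Let $h_t$ be a smooth Hamiltonian on $S^2$, independent of $N$, with flow $\phi_t$ and time-one map $\phi$. Let $V_t$ solve $\mathsf i\dot V_t=\frac N2T(h_t)V_t$ with $V_0=1$, and put $V=V_1$. By (4.1), the time derivative of $V_t^\dagger T(f\circ\phi\circ\phi_t^{-1})V_t$ has norm $O(1/N)$. This gives Egorov's theorem,

$$\big\|V^\dagger T(f)V-T(f\circ\phi)\big\|=O(1/N).\tag{4.3}$$

We call $\Theta=V\Theta_0V^\dagger$ a *smooth frame*. By (4.3) it represents $\phi(\Sigma_0)$. We say that it is *anchored* on $\Sigma$ if $\phi(\Sigma_0)=\Sigma$.

### 4.2 The Douglas functional

An anchored frame parametrizes the boundary curve as

$$\gamma(\varphi)=x\circ\phi\big|_{\partial\Sigma_0}=\sum_{k\in\mathbb Z}c_k\,e^{\mathsf ik\varphi},\qquad c_{-k}=\bar c_k\in\mathbb C^D.$$

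If $y$ is the harmonic extension of $\gamma$ to the unit disc, the Douglas functional is

$$\mathcal D[\gamma]=\frac12\int|\nabla y|^2=2\pi\sum_{k\ge1}k\,|c_k|^2.\tag{4.4}$$

**The off-diagonal block.** Use the basis $J^3|a)=(j-a)|a)$. Put $v=\sin^2(\theta/2)$, and let $f_k(v)$ be the azimuthal Fourier coefficients of $f$. Then

$$(a|T(f)|b)=\int_0^1dv\,\sqrt{w_a(v)w_b(v)}\;f_{b-a}(v),\qquad w_a=N\binom{N-1}av^a(1-v)^{N-1-a}.$$

Each $w_a$ is a probability density. By the Cauchy–Schwarz inequality, for $a\neq b$,

$$|(a|T(f)|b)|\le\frac{\sup|\partial_\varphi^3f|}{|b-a|^3}.\tag{4.5}$$

For fixed integers $a$ and $b$, the densities $w_{M+a}$ and $w_{M+b}$ concentrate at $v=u$, where their ratio tends to one. Hence

$$(M+a|\,T(x\circ\phi)\,|M+b)\to c_{b-a}.\tag{4.6}$$

The block $\Theta_0T(x\circ\phi)\bar\Theta_0$ contains at most $k$ entries with $b-a=k$, and exactly $k$ once $N$ is large. By (4.5) and dominated convergence, its squared Hilbert–Schmidt norm, summed over components, tends to $\sum_{k\ge1}k|c_k|^2$. Its trace norm is at most the sum of the absolute values of its entries, which is bounded.

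The error in (4.3) has Hilbert–Schmidt norm $O(N^{-1/2})$ and trace norm $O(1)$. Also, $\mathrm{Tr}\sqrt\alpha$ and $\mathrm{Tr}\sqrt{\bar\alpha}$ are at most $\sum_i\|B^i\|_1$. We conclude that

$$\frac s\kappa\to\frac{\mathcal D[\gamma]}{4\pi},\qquad\mathrm{Tr}\sqrt\alpha+\mathrm{Tr}\sqrt{\bar\alpha}=O(\sqrt\kappa).\tag{4.7}$$

**The entropy.** Since $\log(1/t)\le t^{-1/2}$, the second estimate in (4.7) gives $\mathrm{Tr}\big(\alpha\log(\kappa/\alpha)\big)\le O(\kappa)$, and likewise for $\bar\alpha$. Then (2.6) gives $S\le2sL+O(\kappa)$, which also bounds $S^{(n)}$ for $n\ge1$.

In the other direction, $\log(m/s)=L+O(1)$ for $m=M$ and $m=N-M$. So (2.9) and (2.10) give $S^{(n)}\ge2sL(1-o(1))$ whenever $(n-1)L\to0$. For all such $n\ge1$,

$$S^{(n)}(\rho_\Theta)=\frac{R^2\,\mathcal D[\gamma]}{4G_{\rm eff}}\,\big(1+o(1)\big).\tag{4.8}$$

All these estimates are uniform over families of Hamiltonians that are bounded in $C^\infty$.

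This last step applies to any sequence of frames obeying (4.7), with any positive constant in place of $\mathcal D$. By (2.10), the lower bound needs only a lower bound on $s/\kappa$. We will use both facts in §5.

### 4.3 The Plateau problem

We use the following classical theorem [20, 21]. For a smooth Jordan curve in $\mathbb R^D$, the functional $\mathcal D$ attains its minimum over continuous, weakly monotone parametrizations. The minimum equals the least area of a spanning disc. The harmonic extension of a minimizer is conformal and smooth up to the boundary.

It follows at once that $R^2\mathcal D[\gamma]\ge\mathcal A$ for every anchored smooth frame.

For the converse, write a minimizer as a fixed regular parametrization composed with a smooth non-decreasing map $\tau$ of the circle. The maps $(1-\epsilon)\tau+\epsilon\,\mathrm{id}$ are diffeomorphisms converging smoothly to $\tau$. So it suffices to realize every orientation preserving diffeomorphism $\partial\Sigma_0\to\partial\Sigma$ by a smooth frame.

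Extend such a map to a diffeomorphism $\psi$ of the sphere with $\psi(\Sigma_0)=\Sigma$. The two regions have equal volume, so $\psi^*d\Omega-d\Omega=d\eta$ with $\oint_{\partial\Sigma_0}\eta=0$. By subtracting an exact form, we can make $\eta$ vanish at every point of $\partial\Sigma_0$.

Moser's flow then fixes $\partial\Sigma_0$ pointwise and corrects $\psi$ to a volume preserving map. On $S^2$, every orientation and volume preserving diffeomorphism is Hamiltonian [22]. Together with (4.8), this proves (1.5).

The formula has the form suggested in [6]. There is one crossing string for each area $2\pi\ell^2$ of the minimal surface. Each carries an entropy $\log(N/\kappa)$ from its color index.

### 4.4 Dominance of the minimal surface

Let $\varpi$ be an $N$-independent probability measure on a $C^\infty$-bounded family of anchored Hamiltonians. Take $n\to1$ together with the large $N$ limit, in the window

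$$\kappa^{-1}\ll(n-1)L\ll1.\tag{4.9}$$

By (4.8), the integrand in (3.5) is $\exp[-\lambda(\mathcal D+o(1))]$ uniformly, with $\lambda=(n-1)\kappa L/2\pi\to\infty$.

The integrand is at most its value at the essential infimum of $\mathcal D$. For each $\epsilon>0$, the set on which $\mathcal D$ lies within $\epsilon$ of that infimum has a fixed positive measure. Therefore

$$\bar S^{(n)}=\frac{R^2}{4G_{\rm eff}}\Big(\operatorname*{ess\,inf}_\varpi\,\mathcal D+o(1)\Big).\tag{4.10}$$

If the minimal disc has no boundary branch point, its boundary parametrization comes from a smooth frame. Any such $\varpi$ with that frame in its support then gives $\bar S^{(n)}=(1+o(1))\,\mathcal A/4G_{\rm eff}$. In general, this value is approached as the family is enlarged. This completes the proof of Result 2.

As in [2], the order of limits matters. Setting $n=1$ first gives the mean entropy over frames.

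### 4.5 Example: the non-commutative sphere

**A rippled equator.** Take the boundary $\theta=\frac\pi2+\epsilon\cos k\varphi$, with $k\geq1$. Its projection to the equatorial plane encloses an area $\pi R^2(1-\epsilon^2/2)$. The harmonic height function adds $\pi R^2k\epsilon^2/2$. To order $\epsilon^2$,

$$\mathcal A=\pi R^2\Big(1+\frac{k-1}2\epsilon^2\Big),\qquad\frac{|\partial\Sigma|^2}{4\pi}=\pi R^2\Big(1+\frac{k^2-1}2\epsilon^2\Big).$$

The entropy therefore agrees with a "perimeter squared" law for circles, and departs from it for other shapes.

**The block coarse-graining.** Let $\varpi$ be induced by the Haar measure on $U(N')\otimes1_p$, with $N'=N/p$, as in [1, 2]. Frames with $\|V-1\|\le1/N$ satisfy (4.3) with $\phi=\mathrm{id}$, so they have the entropy of the cap to leading order.

These frames have measure at least $(1+2\pi N)^{-N'^2}$. To see this, cover the Hermitian matrices of norm at most $\pi$ by that many inverse, $(1+2\pi N)^{N'^2}$, balls of radius $1/N$, and exponentiate. Using Result 1 for the lower bound, we find in the window (4.9)

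$$(1-o(1))\frac{\mathcal A_{\rm cap}}{4G_{\rm eff}}\ \le\ \bar S^{(n)}\ \le\ (1+o(1))\frac{\mathcal A_{\rm cap}}{4G_{\rm eff}}+\frac{N'^2\log(1+2\pi N)}{n-1}.$$

For $\kappa=N^\beta$ with $0<\beta<1$, take $n-1=(\log N)^{-2}$. The last term is then negligible whenever $p\ge N^{1-\beta/2+\epsilon}$ for some $\epsilon>0$. At $\beta=\frac12$ the entropy has the same order in $N$ as in [1], and we recover the exponent $\frac34$ found there. No one-loop or self-averaging estimate is needed.

## 5 Non-geometric frames

Result 1 needed no restriction on frames, while Result 2 used smooth ones. We now determine when that restriction can be dropped.

Let $c_k$ be the Fourier coefficients of a minimizer of $\mathcal D$, and let the dot denote the bilinear product on $\mathbb C^D$. The minimal disc is holomorphic in the sense of Result 3 exactly when the $c_k$ with $k\ge1$ span a null subspace:

$$c_k\cdot c_l=0\qquad\text{for all }k,l\ge1.\tag{5.1}$$

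Conformality is weaker. It requires only that $\sum_{k+l=q}kl\,c_k\cdot c_l=0$ for each $q$.

### 5.1 Holomorphic discs

Assume (5.1), and let $e_p$ be an orthonormal basis of the null subspace. The vectors $e_p$ and $\bar e_p$ are then jointly orthonormal. Put $\zeta_p=\bar e_p\cdot x$. For any frame,

$$\sum_i\|\Theta T(x^i)\bar\Theta\|_2^2\ \ge\ \sum_p\Big(\|\Theta T(\zeta_p)\bar\Theta\|_2^2+\|\Theta T(\bar\zeta_p)\bar\Theta\|_2^2\Big)\ \ge\ \Big|\sum_p\mathrm{Tr}\,\Theta\,[T(\zeta_p),T(\bar\zeta_p)]\Big|.$$

The last step holds because each trace is the difference of the two squared norms. This is a matrix form of the Wirtinger calibration inequality.

If the frames represent $\Sigma$, then by (4.1), (4.2) and Stokes' theorem the right side tends to

$$\frac1{2\pi}\Big|\sum_p\oint_{\partial\Sigma}\zeta_p\,d\bar\zeta_p\Big|.$$

We evaluate this in the minimizing parametrization, where $\zeta_p=\text{const}+\sum_{k\ge1}(\bar e_p\cdot c_k)e^{\mathsf ik\varphi}$. The result is $\sum_{k\ge1}k|c_k|^2=\mathcal A/2\pi R^2$.

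Thus $\liminf s/\kappa\ge\mathcal A/4\pi R^2$. The lower bound of §4.2 gives $S\ge(1-o(1))\,\mathcal A/4G_{\rm eff}$ for every sequence of frames representing $\Sigma$.

### 5.2 All other discs

By (4.6), the matrices near the cut converge to $\hat\gamma_{ab}=c_{b-a}$, with $a,b\in\mathbb Z$. The frame converges to the projector $P$ onto $a<0$.

Let $K$ be anti-Hermitian with finitely many non-zero entries. Define

$$P_t=e^{tK}Pe^{-tK},\qquad\mathcal E(t)=\pi\sum_i\big\|[\hat\gamma^i,P_t]\big\|_2^2.$$

Then $\mathcal E(0)=\mathcal D[\gamma]$, and

$$\mathcal E'(0)=2\pi\,\mathrm{Tr}\big(\mathcal G\,[K,P]\big),\qquad\mathcal G=\sum_i[\hat\gamma^i,[\hat\gamma^i,P]].$$

As $K$ varies, $[K,P]$ runs over all finitely supported Hermitian matrices that are off-diagonal with respect to $P$. For $a<0\le b$,

$$\mathcal G_{ab}=\sum_{c\ge0}c_{c-a}\cdot c_{b-c}-\sum_{c<0}c_{c-a}\cdot c_{b-c}.$$

Shifting the summation index by one gives, for $k,l\ge1$,

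$$\mathcal G_{-k,\,l}-\mathcal G_{-k-1,\,l-1}=2\,c_k\cdot c_l.\tag{5.2}$$

If (5.1) fails, some off-diagonal entry of $\mathcal G$ is therefore non-zero. We can then choose $K$ and a small $t$ with $0<R^2\mathcal E(t)<\mathcal A$. This strict inequality persists when the minimizer is replaced by a nearby parametrization coming from a smooth frame $V$, as in §4.3.

At finite $N$, shift the indices of $K$ by $M$ and take

$$\Theta=Ve^{tK}\,\Theta_0\,e^{-tK}V^\dagger.$$

This differs from a smooth frame by a matrix of bounded rank and norm. It therefore represents $\Sigma$ and obeys the trace norm bound in (4.7). By (4.3), (4.5) and (4.6), $s/\kappa\to\mathcal E(t)/4\pi$. The argument of §4.2 then gives

$$\lim_{N\to\infty}4G_{\rm eff}\,S/\mathcal A=R^2\mathcal E(t)/\mathcal A<1.$$

This completes the proof of Result 3.

Null subspaces of $\mathbb C^3$ have dimension at most one, so in three dimensions (5.1) says that the disc is planar. On the round sphere, the anchored formula holds without coarse-graining exactly when $\partial\Sigma$ is a circle.

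## 6 Conclusion

In §2 we diagonalized the edge mode density matrix of a Gaussian wave packet and showed that single-row Young diagrams are the least entangled. In §3 an integrality argument established the cap as the global minimum over all of $U(N)$ at finite $N$. In §4 we found the Douglas functional in the entropy of smooth frames, which gave an anchored Ryu–Takayanagi formula.

In §5 we found a second reason for coarse-graining. In [2], non-geometric frames are a problem because they are so numerous. Here, for every non-holomorphic disc, some of them also have strictly less entropy than the classical minimal surface.

Several limitations remain. The state (1.2) is a wave packet and not an eigenstate of an interacting Hamiltonian, and our reference frames are ideal. In the regime (1.4) the zero-point spread of the eigenvalues, of order $\ell\sqrt N$, exceeds $R$. The geometry in Results 2 and 3 is therefore carried by the center of the packet, in the sense of [12]. Result 1 has no such restriction.

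We have also treated only disc-shaped regions and spanning discs. It would be interesting to find frames that produce surfaces of higher topology, and to determine the sub-classical minimum whose existence follows from §5.2.

## References

[1] J. R. Fliss and A. Frenkel, *Matrix Quantum Mechanics and Entanglement Entropy: A Review*, arXiv:2512.03163.

[2] J. R. Fliss, A. Frenkel, S. A. Hartnoll and R. M. Soni, *Minimal areas from entangled matrices*, SciPost Phys. 18 (2025) 171, arXiv:2408.05274.

[3] J. D. Bekenstein, Phys. Rev. D 7 (1973) 2333; S. W. Hawking, Commun. Math. Phys. 43 (1975) 199.

[4] G. 't Hooft, Nucl. Phys. B 72 (1974) 461.

[5] S. Ryu and T. Takayanagi, Phys. Rev. Lett. 96 (2006) 181602.

[6] L. Susskind and J. Uglum, Phys. Rev. D 50 (1994) 2700.

[7] S. R. Das, A. Kaushal, S. Liu, G. Mandal and S. P. Trivedi, arXiv:2011.13857; H. R. Hampapura, J. Harper and A. Lawrence, arXiv:2012.15683.

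[8] A. Frenkel and S. A. Hartnoll, arXiv:2111.05967 and arXiv:2301.01325.

[9] A. Frenkel, *Entanglement Edge Modes of General Noncommutative Matrix Backgrounds*, arXiv:2311.10131.

[10] B. Craps, M. Gerbershagen, M. Pavlov and A. Vilar López, *Comments on entanglement entropy in the $c=1$ string theory*, arXiv:2602.02683.

[11] J. R. Fliss and A. Frenkel, *Signatures of Bulk Topology from the 't Hooft Worldsheet*, arXiv:2609.36015.

[12] M. Hanada, arXiv:2102.08982; V. Gautam, M. Hanada, A. Jevicki and C. Peng, arXiv:2204.06472.

[13] J. A. Vaccaro, F. Anselmi, H. M. Wiseman and K. Jacobs, Phys. Rev. A 77 (2008) 032114.

[14] M. B. Hastings and T. A. Loring, J. Math. Phys. 51 (2010) 015214.

[15] A. Deleporte and G. Lambert, *Central limit theorem for smooth statistics of one-dimensional free fermions*, arXiv:2304.12275.

[16] L. D. Abreu, *Isospectral majorization and isoperimetric inequalities for coherent states on the Bloch sphere*, arXiv:2608.12248.

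[17] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford (1995), Chapter I.

[18] G. Lindblad, Commun. Math. Phys. 28 (1972) 245.

[19] M. Bordemann, E. Meinrenken and M. Schlichenmaier, Commun. Math. Phys. 165 (1994) 281; L. Charles and L. Polterovich, *Sharp correspondence principle and quantum measurements*, arXiv:1510.02450.

[20] J. Douglas, Trans. Amer. Math. Soc. 33 (1931) 263; T. Radó, Ann. Math. 31 (1930) 457.

[21] S. Hildebrandt, Arch. Rational Mech. Anal. 35 (1969) 47; E. Heinz and S. Hildebrandt, Comm. Pure Appl. Math. 23 (1970) 371.

[22] J. Moser, Trans. Amer. Math. Soc. 120 (1965) 286; S. Smale, Proc. Amer. Math. Soc. 10 (1959) 621.
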